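\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}

\def\mz{{\mathbb{Z}}}
\def\SI{{\mathrm{SI}}}
\def\Hom{{\mathrm{Hom}}}
\def\Gr{{\mathrm{Gr}}}

\begin{document}

\title{Generators for semi-invariants\\ of rectangular matrix tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For coprime $p,q$ with $pq>1$, the algebra of $SL_p\times SL_q$-invariants of any number of
$q\times p$ matrices is shown to be generated in degree at most $pq(p^2+q^2)/4$.
This follows from a numerical criterion for the surjectivity of the multiplication of
semi-invariants of an arbitrary quiver, which also gives effective projective normality of
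quiver moduli spaces in the coprime case. Two results on square matrices are added.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K$ be an algebraically closed field of characteristic zero. The group $SL_p(K)\times SL_q(K)$
acts on $m$-tuples of $q\times p$ matrices by
\[
(g,h)\cdot(A_1,\ldots,A_m)=(hA_1g^{-1},\ldots,hA_mg^{-1}).
\]
Write $R_{p,q,m}$ for the algebra of invariant polynomial functions, and put $R_{n,m}:=R_{n,n,m}$.
These are algebras of semi-invariants of the Kronecker quiver with $m$ arrows. They are spanned by the
determinants $\det(\sum A_r\otimes B_r)$, where the $B_r$ are auxiliary matrices of suitable size, see
\cite{derksen-weyman}, \cite{domokos-zubkov}, \cite{schofield-vdb}. The basic problem is to decide
which of these determinants are needed as generators.

Explicit answers exist only for small parameters. For example, $R_{3,3}$ has generators of degrees
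$3$, $6$ and $9$ by \cite{domokos}, and their single relation was computed by Domokos and Drensky
\cite{domokos-drensky}. The best general bounds we know of are due to Derksen and Makam
\cite{derksen-makam}. They proved that the null cone of $R_{p,q,m}$ is defined by invariants of degree at most
$\mathrm{lcm}(p,q)^2$, and that $R_{p,q,m}$ is generated in degree at most $(pq\cdot\mathrm{lcm}(p,q))^2$.
For generators this gives $n^6$ in the square case and $(pq)^4$ in the coprime case.
The second bound is deduced from the first through a homogeneous system of parameters, and this step costs a
factor of the order of the dimension of the quotient.

We show that in the coprime case this cost can be avoided. For coprime $p,q$ with $pq>1$ the algebra $R_{p,q,m}$ is generated in
degree at most
\[
pq(p^2+q^2)/4
\]
for every $m$ (Corollary~\ref{cor:rectangular}). When $p$ and $q$ are comparable, this has the order of the square root of the earlier bound for
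generators, and the same order as the earlier bound for the null cone. For $q=p+1$ and $p\geq 2$ we get $2p(p^2-1)$ in place
of $p^4(p+1)^4$.

The natural setting for the result is that of an arbitrary finite quiver $Q$, with vertex set $Q_0$ and a dimension vector $\alpha$.
We assume throughout that $Q$ has at least two vertices and that all $\alpha_i$ are positive.
The group $\prod GL_{\alpha_i}(K)$ acts on the representations of dimension $\alpha$.
For $\theta\in\mz^{Q_0}$ denote by $\SI_\theta$ the space of polynomial functions $f$ with
\[
f(g\cdot A)=\prod_{i\in Q_0}\det(g_i)^{-\theta_i}f(A),
\]
and put $\theta(\beta):=\sum\theta_i\beta_i$. Only weights with $\theta(\alpha)=0$ occur.
For quivers without oriented cycles, $\bigoplus_k\SI_{k\theta}$ is the homogeneous coordinate ring of the moduli space of
semistable representations \cite{king}. By \cite{derksen-makam} it is generated by the components with
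$k\leq(\sum_{\theta_i>0}\theta_i\alpha_i)^5$. Belmans, Damiolini, Franzen, Hoskins, Makarova and Tajakka
\cite{belmansetal} showed that $\SI_{k\theta}$ has no semistable base points once $k$ exceeds a bound quadratic in $\alpha$.
For $\alpha=(1,\ldots,1)$ the moduli space is toric and the ring is generated in degree one, see for instance \cite{domokos-joo}.

Our main result, Theorem~\ref{thm:main}, is a numerical condition under which
$\SI_\theta\cdot\SI_{\theta'}=\SI_{\theta+\theta'}$. The condition does not involve the arrows of $Q$.
Suppose that $\theta(\beta)\neq0$ for all $0<\beta<\alpha$. Then it shows that $\bigoplus_k\SI_{k\theta}$ is generated over $\SI_0$ by the components with
$k\leq\max\{1,\frac14\sum\alpha_i^2\}$, whatever the size of $\theta$ (Corollary~\ref{cor:coprime}).
Thus projective normality holds from a threshold that is quadratic in $\alpha$, like the one known for base point freeness.
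Moreover, if the coordinates of $\alpha$ have no common divisor, then for almost all weights the ring is generated in degree one
(Corollary~\ref{cor:deep}).

The proof exchanges the roles of the matrices $A_r$ and $B_r$, as in the reciprocity of Derksen and Weyman \cite{derksen-weyman}.
A generator that cannot be omitted gives a non-zero semi-invariant of the $B_r$ vanishing on block triangular tuples.
We study the ideal of such tuples by the method of Kempf, Lascoux and Weyman (see \cite{weyman}). That ideal is complicated,
but only small Young diagrams can contribute to the one isotypic component that we need, and counting their boxes is enough.
The inequalities that arise resemble those in the dimension count of \cite{belmansetal}.
For vector bundles on curves, multiplication of generalized theta functions was studied by a different method by Popa \cite{popa}.

We do not improve the bound $n^6$ for square matrices, which is the most interesting case. Our criterion fails there
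at the dimension vectors of strictly semistable subrepresentations.
The criterion is proved for bipartite quivers in Section~\ref{sec:bipartite} and for all quivers in Section~\ref{sec:quivers}.
Section~\ref{sec:rectangular} treats rectangular matrices. Section~\ref{sec:square} contains what we can prove for square matrices:
a multiplication theorem for covariants, and the fact that for $m\geq n^2$ the degree of a minimal generator of $R_{n,m}$ is either $n$ or the sum of
the degrees of two minimal generators.

\section{Bipartite quivers}\label{sec:bipartite}

In this section $Q_0=I\sqcup J$, and every arrow $a$ goes from a vertex $i(a)\in I$ to a vertex $j(a)\in J$.
Write $p_i$ $(i\in I)$ and $q_j$ $(j\in J)$ for the coordinates of $\alpha$. Fix two weights
\[
\theta=((v_i)_{i\in I},(-w_j)_{j\in J}),\qquad \theta'=((v'_i)_{i\in I},(-w'_j)_{j\in J}),
\]
where all $v_i,w_j,v'_i,w'_j$ are positive and $\theta(\alpha)=\theta'(\alpha)=0$.

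Let $A=(A_a)$ be a representation of dimension $\alpha$, and let $B=(B_a)$ be a representation of dimension $((v_i),(w_j))$.
Form the block matrix whose block in position $(j,i)$ is the sum of $A_a\otimes B_a$ over the arrows from $i$ to $j$.
It is a square matrix because $\theta(\alpha)=0$. Denote its determinant by $\Theta(A,B)$.
We shall use the following result of \cite{derksen-weyman}, \cite{domokos-zubkov}, \cite{schofield-vdb}:
\begin{equation}\label{eq:fft}
\SI_\theta \mbox{ is spanned by the functions } \Theta(-,B).
\end{equation}

Suppose that $\SI_\theta\cdot\SI_{\theta'}\neq\SI_{\theta+\theta'}$, and take a non-zero linear function $\varphi$ on
$\SI_{\theta+\theta'}$ that vanishes on $\SI_\theta\cdot\SI_{\theta'}$. Choose vector spaces $E_i$, $F_j$ with
\[
\dim E_i=v_i+v'_i,\qquad \dim F_j=w_j+w'_j,
\]
and put
\[
X:=\bigoplus_a\Hom(E_{i(a)},F_{j(a)}),\qquad G:=\prod_{i\in I}GL(E_i)\times\prod_{j\in J}GL(F_j).
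\]
Define $f\in K[X]$ by $f(B):=\varphi(\Theta(-,B))$. It is non-zero by (\ref{eq:fft}), applied to $\theta+\theta'$.
The algebra $K[X]$ is the symmetric algebra of $\bigoplus_aE_{i(a)}\otimes F_{j(a)}^*$, and $f$ spans a $G$-submodule isomorphic to
\[
\chi:=\bigotimes_{i\in I}(\det E_i)^{\otimes p_i}\otimes\bigotimes_{j\in J}(\det F_j^*)^{\otimes q_j}.
\]

Assume that $B\in X$ has a subrepresentation $B'$ of dimension $((v_i),(w_j))$, with quotient $B''$.
In suitable bases the matrix defining $\Theta(A,B)$ is block triangular with square diagonal blocks. So
$\Theta(-,B)$ is a scalar multiple of $\Theta(-,B')\Theta(-,B'')\in\SI_\theta\cdot\SI_{\theta'}$, and $f(B)=0$.

To express this geometrically, consider the product of Grassmannians of subspaces
\[
Y:=\prod_{i\in I}\Gr(v_i,E_i)\times\prod_{j\in J}\Gr(w_j,F_j).
\]
Let $\mathcal{S}_i\subset E_i$ be the tautological subbundle of rank $v_i$, and let $\mathcal{Q}_j$ be the tautological quotient
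of $F_j$, of rank $w'_j$. Denote by $Z\subset X\times Y$ the set of pairs for which all the maps
$\mathcal{S}_{i(a)}\to\mathcal{Q}_{j(a)}$ induced by the $B_a$ vanish, and by $\mathcal{I}_Z$ its ideal sheaf.
We have just seen that $f\in H^0(X\times Y,\mathcal{I}_Z)$.

The variety $Z$ is a subbundle of the trivial vector bundle $X\times Y$ over $Y$, and the dual of the quotient bundle is
\[
\xi:=\bigoplus_a\mathcal{S}_{i(a)}\otimes\mathcal{Q}_{j(a)}^*.
\]
Therefore the Koszul complex, pulled back to $X\times Y$, gives a finite $G$-equivariant resolution
\[
\cdots\longrightarrow{\textstyle\bigwedge^3}\xi\longrightarrow{\textstyle\bigwedge^2}\xi\longrightarrow\xi\longrightarrow\mathcal{I}_Z\longrightarrow0.
\]
Consequently $H^0(X\times Y,\mathcal{I}_Z)$ has a finite filtration whose factors are subquotients of the $G$-modules
\begin{equation}\label{eq:terms}
K[X]\otimes H^{k-1}(Y,{\textstyle\bigwedge^k}\xi),\qquad k\geq1.
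\end{equation}
Since $G$ is linearly reductive, $\chi$ occurs in one of the modules (\ref{eq:terms}). Fix such a $k$.

By the Cauchy formula and the Littlewood--Richardson rule, $\bigwedge^k\xi$ is a direct sum of bundles
\begin{equation}\label{eq:summand}
\bigotimes_{i\in I}S_{\lambda^i}\mathcal{S}_i\otimes\bigotimes_{j\in J}S_{\mu^j}\mathcal{Q}_j^*,
\qquad \sum_{i\in I}|\lambda^i|=\sum_{j\in J}|\mu^j|=k,
\end{equation}
where $\lambda^i,\mu^j$ are partitions and $S_\lambda$ is the Schur functor.
Fix a summand (\ref{eq:summand}) whose contribution to (\ref{eq:terms}) contains $\chi$.

We recall Bott's theorem in the form needed here (see \cite[Chapter 4]{weyman}).
Let $\dim E=v+v'$, let $\mathcal{S}$ be the tautological subbundle on $\Gr(v,E)$, and let $\lambda$ be a partition with at most $v$ parts.
All cohomology of $S_\lambda\mathcal{S}$ vanishes unless there is an integer $s$, $0\leq s\leq v$, such that
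\[
\lambda_s\geq v'+s\quad\mbox{and}\quad\lambda_{s+1}\leq s
\]
(the first condition is void for $s=0$). In that case the only non-zero cohomology group is
\begin{equation}\label{eq:bott}
H^{sv'}(\Gr(v,E),S_\lambda\mathcal{S})\cong S_{\widehat\lambda}E,\qquad
\widehat\lambda=(\lambda_1-v',\ldots,\lambda_s-v',\underbrace{s,\ldots,s}_{v'},\lambda_{s+1},\ldots,\lambda_v).
\end{equation}
Note that $\widehat\lambda$ is a partition of $|\lambda|$. Its first $s$ parts are at least $s$, and its other $v+v'-s$ parts are at most $s$.

Apply this to $\mathcal{S}_i\subset E_i$, which has corank $v'_i$, and to $\mathcal{Q}_j^*\subset F_j^*$, which has corank $w_j$.
Denote the resulting integers by $s_i$ and $t_j$. By the K\"unneth formula
\begin{equation}\label{eq:degree}
k-1=\sum_{i\in I}s_iv'_i+\sum_{j\in J}t_jw_j.
\end{equation}

Now $K[X]$ is a polynomial representation of $GL(E_i)$, and $K[X]\otimes S_{\widehat{\lambda^i}}E_i$ contains $(\det E_i)^{\otimes p_i}$.
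By the Littlewood--Richardson rule, all parts of $\widehat{\lambda^i}$ are at most $p_i$.
It follows from (\ref{eq:bott}) that $s_i\leq p_i$ and
\[
|\lambda^i|\leq s_ip_i+(v_i+v'_i-s_i)s_i=s_i(v_i+v'_i)+s_i(p_i-s_i).
\]
The same argument for $GL(F_j^*)$ gives $t_j\leq q_j$ and
\[
|\mu^j|\leq t_j(w_j+w'_j)+t_j(q_j-t_j).
\]
Sum the first inequality over $I$ and the second over $J$. In both cases the left-hand side is $k$. Subtracting (\ref{eq:degree}) we obtain
\begin{eqnarray*}
1&\leq&\sum_{i\in I}s_iv_i-\sum_{j\in J}t_jw_j+\sum_{i\in I}s_i(p_i-s_i),\\
1&\leq&\sum_{j\in J}t_jw'_j-\sum_{i\in I}s_iv'_i+\sum_{j\in J}t_j(q_j-t_j).
\end{eqnarray*}
Regard $\beta:=((s_i),(t_j))$ as a dimension vector. It satisfies $0\leq\beta\leq\alpha$, and the last two inequalities say that
\[
\theta(\beta)>-\sum_{i\in I}\beta_i(\alpha_i-\beta_i),\qquad
\theta'(\beta)<\sum_{j\in J}\beta_j(\alpha_j-\beta_j).
\]
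This establishes the following statement.

\begin{proposition}\label{prop:bipartite}
Let $Q$, $\alpha$, $\theta$, $\theta'$ be as in this section. Suppose that every dimension vector $\beta$ with $0\leq\beta\leq\alpha$ satisfies
\[
\theta(\beta)\leq-\sum_{i\in I}\beta_i(\alpha_i-\beta_i)\quad\mbox{or}\quad
\theta'(\beta)\geq\sum_{j\in J}\beta_j(\alpha_j-\beta_j).
\]
Then $\SI_\theta\cdot\SI_{\theta'}=\SI_{\theta+\theta'}$.
\end{proposition}

\section{Arbitrary quivers}\label{sec:quivers}

Now let $Q$ be any finite quiver; loops and oriented cycles are allowed.
Let $\theta,\theta'$ be weights with $\theta(\alpha)=\theta'(\alpha)=0$ such that for each vertex $i$ the numbers
$\theta_i$ and $\theta'_i$ are both positive, both negative, or both zero. For $0\leq\beta\leq\alpha$ set
\[
\ell_+(\beta):=\sum_{\theta_i>0}\beta_i(\alpha_i-\beta_i),\qquad
\ell_-(\beta):=\sum_{\theta_j<0}\beta_j(\alpha_j-\beta_j).
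\]

\begin{theorem}\label{thm:main}
Suppose that every dimension vector $\beta$ with $0\leq\beta\leq\alpha$ satisfies
\begin{equation}\label{eq:criterion}
\theta(\beta)\leq-\ell_+(\beta)\quad\mbox{or}\quad\theta'(\beta)\geq\ell_-(\beta).
\end{equation}
Then the multiplication map $\SI_\theta\otimes\SI_{\theta'}\to\SI_{\theta+\theta'}$ is surjective.
\end{theorem}

\begin{proof}
The case $\theta=\theta'=0$ is trivial. Otherwise put $I:=\{i\mid\theta_i>0\}$, $J:=\{j\mid\theta_j<0\}$ and $\eta:=\theta+\theta'$.
We use the standard reduction to a bipartite quiver (cf. \cite{domokos-zubkov}).

In characteristic zero every multihomogeneous element of $\SI_\eta$ is obtained by restitution from a multilinear semi-invariant.
By the first fundamental theorem for the special linear groups, the multilinear semi-invariants of weight $\eta$ are spanned by
complete contractions of the matrices with $|\eta_i|$ determinant tensors at each vertex $i$. These tensors are of one variance at the vertices in $I$, and of
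the opposite variance at the vertices in $J$. In such a contraction the matrices are arranged into oriented cycles, and into paths that start at a vertex in $I$ and end at a vertex in $J$.
The cycles contribute a product of traces, which lies in $\SI_0$.

Therefore $\SI_\eta$ is spanned by products $c\cdot\rho(F)$ of the following kind. Here $c\in\SI_0$, and $F$ is a semi-invariant of weight $\eta$ of a finite
bipartite quiver $Q'$ on the vertex set $I\sqcup J$, whose arrows are labeled by paths of $Q$ from $I$ to $J$. The algebra homomorphism $\rho$ replaces the matrix of
an arrow of $Q'$ by the product of the matrices along the corresponding path. It preserves weights.

Proposition~\ref{prop:bipartite} applies to $Q'$, so $F=\sum_rF_rF'_r$ with $F_r$ of weight $\theta$ and $F'_r$ of weight $\theta'$. Hence
\[
c\cdot\rho(F)=\sum_r\bigl(c\cdot\rho(F_r)\bigr)\rho(F'_r)\in\SI_\theta\cdot\SI_{\theta'}.
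\]
\end{proof}

Condition (\ref{eq:criterion}) always holds for $\beta=0$ and $\beta=\alpha$.
We write $0<\beta<\alpha$ for the remaining dimension vectors. As usual, $\alpha$ is called {\it $\theta$-coprime} if
$\theta(\alpha)=0$ and $\theta(\beta)\neq0$ for all $0<\beta<\alpha$. Set
\[
c_+:=\max\Bigl\{1,\sum_{\theta_i>0}\lfloor\alpha_i^2/4\rfloor\Bigr\},\qquad
c_-:=\max\Bigl\{1,\sum_{\theta_j<0}\lfloor\alpha_j^2/4\rfloor\Bigr\}.
\]

\begin{corollary}\label{cor:coprime}
If $\alpha$ is $\theta$-coprime, then
\[
\SI_{a\theta}\cdot\SI_{b\theta}=\SI_{(a+b)\theta}\qquad\mbox{for all }a\geq c_+,\ b\geq c_-.
\]
In particular, the $\SI_0$-algebra $\bigoplus_{k\geq0}\SI_{k\theta}$ is generated by the components with
\[
k\leq c_++c_--1\leq\max\Bigl\{1,\frac14\sum_{i\in Q_0}\alpha_i^2\Bigr\},
\]
and for $e\geq\max\{c_+,c_-\}$ its subalgebra $\bigoplus_{k\geq0}\SI_{ke\theta}$ is generated over $\SI_0$ by $\SI_{e\theta}$.
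\end{corollary}

\begin{proof}
Take $0<\beta<\alpha$. We have $\ell_\pm(\beta)\leq c_\pm$, and $\theta(\beta)$ is a non-zero integer.
If it is negative, then $a\theta(\beta)\leq-c_+\leq-\ell_+(\beta)$. If it is positive, then $b\theta(\beta)\geq c_-\geq\ell_-(\beta)$.
So Theorem~\ref{thm:main} applies to $a\theta$ and $b\theta$. The other statements follow by induction on $k$.
\end{proof}

Call a weight $\theta$ {\it deep} if $\theta(\alpha)=0$ and $|\theta(\beta)|\geq\frac14\sum\alpha_i^2$ for all $0<\beta<\alpha$.

\begin{corollary}\label{cor:deep}
(i) If $\theta$ and $\theta'$ are deep, and $\theta(\beta)$, $\theta'(\beta)$ have the same sign for all $0<\beta<\alpha$, then
$\SI_\theta\cdot\SI_{\theta'}=\SI_{\theta+\theta'}$.

(ii) If $\theta$ is deep, then $\bigoplus_{k\geq0}\SI_{k\theta}$ is generated over $\SI_0$ by $\SI_\theta$.

(iii) If the coordinates of $\alpha$ have no common divisor, then all weights in the lattice $\{\theta\mid\theta(\alpha)=0\}$
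are deep, apart from those lying on finitely many affine hyperplanes.
\end{corollary}

\begin{proof}
Taking for $\beta$ the standard basis vectors, we see that $\theta_i$ and $\theta'_i$ have the same sign.
Since $\ell_\pm(\beta)\leq\frac14\sum\alpha_i^2$, condition (\ref{eq:criterion}) holds, and this gives (i).
Statement (ii) is obtained by taking $\theta'=k\theta$.
Under the assumption of (iii), no $\beta$ with $0<\beta<\alpha$ is proportional to $\alpha$. So each of the finitely many maps
$\theta\mapsto\theta(\beta)$ is a non-zero integer valued linear function on the lattice, and only finitely many of its values are excluded.
\end{proof}

\begin{remark}\label{remark:moduli} {\rm
(i) Let $Q$ have no oriented cycles, let $\alpha$ be $\theta$-coprime, and assume that semistable representations exist.
Then $\mathrm{Proj}\bigoplus_k\SI_{k\theta}$ is the smooth projective moduli space of stable representations \cite{king}.
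Rings of invariants of polynomial rings are normal. So by Corollary~\ref{cor:coprime} the semi-invariants of weight $e\theta$ define a projectively normal embedding
of this space for every $e\geq\max\{c_+,c_-\}$. If $\theta$ is deep, then $e=1$ suffices.

(ii) In characteristic zero, semi-invariants of a closed subscheme stable under $\prod GL_{\alpha_i}(K)$ are restrictions of semi-invariants of the ambient space.
Hence Theorem~\ref{thm:main} and Corollaries~\ref{cor:coprime} and \ref{cor:deep} hold without change for representation schemes of quivers with relations.
This includes the fibers of moment maps that define Nakajima quiver varieties.}
\end{remark}

\section{Rectangular matrices}\label{sec:rectangular}

Let $Q$ be the Kronecker quiver with $m$ arrows, and let $\alpha=(p,q)$ with $p,q$ coprime. Put $\theta:=(q,-p)$.
Every weight vanishing on $\alpha$ is a multiple of $\theta$, so $R_{p,q,m}=\bigoplus_{k\geq0}\SI_{k\theta}$.
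The space $\SI_{k\theta}$ is the homogeneous component of degree $kpq$. It is spanned by the functions
$\det(\sum A_r\otimes B_r)$ with $kp\times kq$ matrices $B_r$.

\begin{corollary}\label{cor:rectangular}
Let $p,q$ be coprime with $pq>1$, and let $m$ be arbitrary.

(i) The algebra $R_{p,q,m}$ is generated in degree at most $pq(p^2+q^2)/4$.

(ii) For $p\geq2$ the algebra $R_{p,p+1,m}$ is generated in degree at most $2p(p^2-1)$.
\end{corollary}

\begin{proof}
For $\beta=(s,t)$ we have $\theta(\beta)=sq-tp$. When $0\leq\beta\leq\alpha$, this vanishes only for $\beta=0$ and $\beta=\alpha$.
Thus (i) is a special case of Corollary~\ref{cor:coprime}.

For (ii) let $q=p+1$, $a\geq p-1$, $b\geq p$. Now $\theta(\beta)=s+(s-t)p$.
If $t\leq s$, then $\theta(\beta)\geq t$, so
\[
b\theta(\beta)\geq pt\geq t(q-t)=\ell_-(\beta).
\]
If $t>s$, then $\theta(\beta)\leq-(p-s)$, so
\[
a\theta(\beta)\leq-(p-1)(p-s)\leq-s(p-s)=-\ell_+(\beta).
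\]
By Theorem~\ref{thm:main} we have $\SI_{a\theta}\cdot\SI_{b\theta}=\SI_{(a+b)\theta}$. So the components with $k\leq2p-2$ generate the algebra,
and their degrees are at most $(2p-2)p(p+1)$.
\end{proof}

\section{Square matrices}\label{sec:square}

Let $n\geq2$, $\alpha=(n,n)$, $\theta=(a,-a)$ and $\theta'=(b,-b)$, with $a,b\geq n^2/4$.
Condition (\ref{eq:criterion}) then holds for every $\beta=(s,t)$ with $s\neq t$, and it fails for $\beta=(s,s)$ with $0<s<n$.
So Theorem~\ref{thm:main} does not apply to $R_{n,m}$. It does apply to covariants of sufficiently large order.

Consider $m$-tuples of $n\times n$ matrices together with a row vector $u$, on which $(g,h)$ acts by $u\mapsto ug^{-1}$.
Denote by $C_{d,c}$ the space of $SL_n(K)\times SL_n(K)$-invariants having degree $nd$ in the matrices and degree $nc$ in $u$.
Thus $R_{n,m}=\bigoplus_dC_{d,0}$.

\begin{corollary}\label{cor:covariants}
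If $c,c'\geq n-1$, $d\geq nc+n^2/4$ and $d'\geq nc'+n^2/4$, then
\[
C_{d,c}\cdot C_{d',c'}=C_{d+d',c+c'}.
\]
\end{corollary}

\begin{proof}
Add to the Kronecker quiver a second sink of dimension one, joined to the source by one arrow. Then $C_{d,c}=\SI_\theta$ with
$\theta=(d+c,-d,-nc)$. Define $\theta'$ in the same way from $d',c'$. For $\beta=(s,t,\varepsilon)$ with $\varepsilon\in\{0,1\}$ we have
\[
\theta(\beta)=(s-t)d+(s-\varepsilon n)c,\qquad\ell_+(\beta)=s(n-s),\qquad\ell_-(\beta)=t(n-t).
\]
We check (\ref{eq:criterion}) in four cases.
If $s<t$, then $\theta(\beta)\leq-d+nc\leq-n^2/4$.
If $s>t$, then $\theta'(\beta)\geq d'-nc'\geq n^2/4$.
If $s=t$ and $\varepsilon=0$, then $\theta'(\beta)=sc'\geq s(n-s)$.
If $s=t$ and $\varepsilon=1$, then $\theta(\beta)=-(n-s)c\leq-s(n-s)$.
\end{proof}

Our last result concerns $R_{n,m}$ itself, and its proof is independent of the preceding sections.
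Write $R_+$ for the ideal of $R_{n,m}$ spanned by the components of positive degree.
The homogeneous components of $R_+/R_+^2$ are polynomial functors of $K^m$. By the Cauchy formula their irreducible constituents are
labeled by partitions with at most $n^2$ parts. Consequently the set
\[
D_n:=\{d\mid\mbox{a minimal homogeneous generating system of }R_{n,m}\mbox{ has an element of degree }nd\}
\]
is the same for all $m\geq n^2$. Moreover, $d\in D_n$ if and only if some semi-invariant that is multilinear in $nd$ matrices
does not belong to $R_+^2$.

\begin{theorem}\label{thm:gaps}
Every $d\in D_n$ with $d\geq2$ is a sum of two (not necessarily distinct) elements of $D_n$.
In particular, if $m\geq n^2$, $e\geq n$, and $R_{n,m}$ needs no generators of degree in the interval $(e,2e]$, then it is generated in degree at most $e$.
\end{theorem}

\begin{proof}
Let $d\geq2$, $N:=nd$, and assume that $d$ is not a sum of two elements of $D_n$.
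Denote by $M$ the space of semi-invariants multilinear in $A_1,\ldots,A_N$.
The product $S_N\times S_N$ of symmetric groups acts on $M$: the first factor permutes the row indices of the $N$ matrices, and the second permutes their column indices.
By Schur--Weyl duality the $SL_n(K)$-invariants in $(K^n)^{\otimes N}$ form the irreducible $S_N$-module labeled by the partition $(d^n)$.
The module $M$ is the outer tensor product of two copies of it, so $M$ is irreducible.

Let $M':=M\cap R_+^2$. This space is non-zero, since it contains a product of $d$ full polarizations of the determinant.
It is spanned by products $g_1\cdots g_r$ with $r\geq2$, where the $g_i$ are multilinear semi-invariants in disjoint sets of matrices.
By induction on the degree we may require that $(\deg g_i)/n\in D_n$ for all $i$. Our assumption on $d$ then forces $r\geq3$.

Apply to such a product a transposition from one of the two copies of $S_N$. The two matrices involved occur in at most two of the factors.
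The product of these factors is replaced by another multilinear semi-invariant in the same matrices, and the remaining factors are unchanged.
At least one factor remains, so the result lies in $M'$. Thus $M'$ is a non-zero submodule of $M$. Hence $M'=M$, that is, $d\notin D_n$.

For the second statement, suppose that some generator has degree greater than $e$, and take the smallest such degree. It exceeds $n$, so it is the sum of two generator degrees,
both at most $e$. It therefore lies in $(e,2e]$, a contradiction.
\end{proof}

\begin{remark} {\rm
(i) Theorem~\ref{thm:gaps} reduces the proof of any proposed degree bound for $R_{n,m}$, $m\geq n^2$, to a single interval of degrees, but it gives no bound by itself.

(ii) The modules (\ref{eq:terms}) attached to $\beta=(s,s)$, $0<s<n$, are the only obstacle in Section~\ref{sec:bipartite} for square matrices when $a,b\geq n^2/4$.
If their contributions to $H^0(X\times Y,\mathcal{I}_Z)$ could be shown to cancel, then $R_{n,m}$ would be generated in degree $O(n^3)$. We have not been able to prove this.

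(iii) We do not know whether the bound in Corollary~\ref{cor:coprime} has the optimal order of growth.}
\end{remark}

\end{document}
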